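\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,url,cite}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\dd{\mathrm{d}}
\def\sir{\mathsf{SIR}}
\def\ps{p_{\rm s}}
\def\Ps{P_{\rm s}}
\def\hyp{{}_2F_1}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\begin{document}
\title{The Moments of the SIR Meta Distribution\\from Its Mean: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The meta distribution of the SIR in a Poisson network is characterized by the
complex moments of the conditional success probability. Haenggi obtained these
moments for bipolar networks with ALOHA by evaluating an infinite family of beta
integrals.

This paper shows that no integral beyond the classical one for the mean is needed.
With Rayleigh fading, a geometric series turns the mean success probability, viewed as
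a function of the SIR threshold $\theta$, into a generating function for all the
coefficients in the moment formula. Since the exponent of the mean is
proportional to $\theta^\delta$, the coefficients can be read off
$(1+z)^{\delta-1}$. The proof covers every complex order for which the moment exists,
and the same argument applies to cellular networks with random base station activity.
\end{abstract}

\section{Introduction}
\subsection{Motivation}
When the nodes of a wireless network are placed at random, each link has its own success
probability $\Ps$. Haenggi \cite{meta} called the law of $\Ps$ the
{\em meta distribution} of the signal-to-interference ratio (SIR) and derived exact expressions,
bounds, and approximations for it from the moments $M_b=\E(\Ps^b)$, $b\in\C$.
His main result \cite[Thm.~1]{meta} concerns the Poisson bipolar network with transmit
probability $p$, SIR threshold $\theta$, and path loss exponent $2/\delta$. It states that
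\[ M_b=\exp\left(-C\theta^\delta\sum_{k=1}^\infty\binom bk\binom{\delta-1}{k-1}p^k\right), \]
where $C$ is the constant in the mean success probability $M_1=e^{-C\theta^\delta p}$.

In \cite{meta}, the factor $\binom{\delta-1}{k-1}$ appears at the end of a calculation.
A radial integral is taken from \cite{divpoly} and expanded in a series, each term is
evaluated as a beta integral, and the resulting sine and gamma factors are regrouped.
Our goal is to remove this calculation. The numbers $\binom{\delta-1}{k-1}$ are the Taylor
coefficients of $(1+z)^{\delta}/(1+z)$, and we shall see that they occur only because
the exponent of $M_1$ scales as $\theta^\delta$.

\subsection{Contributions}
This paper offers the following:
\begin{itemize}
\item We express all moments through the mean success probability
(Lemma~\ref{lem:mean}). The tools are the geometric and the binomial series.
\item We deduce the bipolar formula by inspection (Theorem~\ref{thm:bip}), without
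evaluating any further integral and without identities for special functions.
\item We recover the two cellular formulas \cite[Thms.~2 and 3]{meta} without
the relative distance process.
\item In each case we determine exactly which moments exist and prove the formula for all of them.
\end{itemize}

\subsection{Related work}
The mean success probability of the bipolar model goes back to \cite{zorzi,aloha}.
Moments for $p=1$ were studied in \cite{asilomar}, and the orders $b\in\mathbb N$ for
general $p$ were found in \cite{divpoly}, which is the basis of the proof in \cite{meta}.
The convergence of the series for $p=1$ and $\Re b>-\delta$ is noted in \cite{soc}.
We share with \cite{divpoly,meta} the product form of $\Ps$, the probability generating
functional (pgfl), and the binomial expansion. What differs is how the coefficients are found.

The idea closest to ours occurs in the calculation of the mean local delay $M_{-1}$
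\cite{phase,delay}, where the integrand is that of the mean with $\theta$ replaced by
$(1-p)\theta$, up to a factor. We use this change of threshold as a generating function
for all other orders.

For cellular networks, the mean is due to \cite{abg} and the integer moments to \cite{zhang}.
The extension in \cite{meta} relies on the pgfl of the relative distance process
\cite[Lemma~1]{rdp}. We condition on the serving distance instead, as in \cite{abg}, and
claim no novelty for that step. The later treatments known to us either quote the formulas of
\cite{meta}, e.g., \cite{soc,jacobi}, or use the same type of calculation, e.g., \cite{tutorial}.

\subsection{The meta distribution}
Let $\Phi$ be the point process of the transmitters.
\begin{definition}[Meta distribution and moments \cite{meta}]
The conditional success probability is $\Ps(\theta)\triangleq\P(\sir>\theta\mid\Phi)$,
with the desired transmitter active. The meta distribution is the law of $\Ps(\theta)$, and its
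moments are $M_b(\theta)\triangleq\E(\Ps(\theta)^b)$, $b\in\C$. We say that $M_b$ {\em exists} if
$\E|\Ps^b|=M_{\Re b}<\infty$.
\end{definition}
The imaginary moments form the characteristic function of $\log\Ps$, so they determine the
meta distribution.

Throughout, $\theta>0$, $p\in[0,1]$, $\alpha>2$, and $\delta\triangleq2/\alpha$.
We write $(a)_n\triangleq a(a+1)\cdots(a+n-1)$, and $\hyp(a_1,a_2;a_3;z)$ is the series
$\sum_{n\ge0}\frac{(a_1)_n(a_2)_n}{(a_3)_n\,n!}z^n$, continued analytically to $\C\setminus[1,\infty)$.

\section{Poisson Bipolar Networks}
\subsection{System model}
\label{sec:model}
A receiver at the origin $o$ has its transmitter at distance $R$. The potential interferers form a
Poisson point process (PPP) $\Phi$ of intensity $\lambda$ on a Borel set $S\subset\R^2$.
For the typical link of the bipolar model, $S=\R^2$; other sets are needed in Sec.~\ref{sec:cell}.
We have
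\[ \sir=\frac{hR^{-\alpha}}{I},\qquad I=\sum_{x\in\Phi}a_xh_x\|x\|^{-\alpha}, \]
where the fading variables $h,h_x$ are exponential with mean $1$, the ALOHA indicators $a_x$
are Bernoulli with mean $p$, and all are independent. Averaging over $h$ and then over the
$h_x$ and $a_x$ gives
\begin{equation}
 \Ps(\theta)=\E\big(e^{-\theta R^\alpha I}\mid\Phi\big)=\prod_{x\in\Phi}\big(1-pv_\theta(x)\big),
 \qquad v_\theta(x)\triangleq\frac{\theta}{\theta+(\|x\|/R)^\alpha}.
 \label{prod}
\end{equation}
The pgfl of the PPP yields
\begin{equation}
 M_b=e^{-F_b},\qquad F_b\triangleq\lambda\int_S\big[1-(1-pv_\theta(x))^b\big]\dd x .
 \label{pgfl}
\end{equation}
Precisely, if the integral converges absolutely, then $M_b$ exists and \eqref{pgfl} holds, and if
$b<0$ and $F_b=-\infty$, then $M_b=\infty$. This is standard and is verified in the appendix.

For $b=1$, the mean success probability is
\[ \ps(\theta)=e^{-p\,c(\theta)},\qquad c(\theta)\triangleq\lambda\int_S v_\theta(x)\,\dd x , \]
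and $c(\theta)<\infty$ since $\alpha>2$. As $v_\theta(x)=v_1(\theta^{-1/\alpha}x)$, for $S=\R^2$ we have
the scaling law
\begin{equation}
 c(\theta)=C\theta^\delta,\qquad C\triangleq c(1).
 \label{scaling}
\end{equation}
The value
$C=\lambda\pi R^2\int_0^\infty(1+u^{1/\delta})^{-1}\dd u=\lambda\pi R^2\Gamma(1-\delta)\Gamma(1+\delta)$
is classical \cite{aloha} and plays no role in the argument.

\subsection{Moments}
\begin{lemma}[Moments from the mean]
\label{lem:mean}
Fix $\theta$. There is a power series expansion
\begin{equation}
 \frac{c((1+z)\theta)}{1+z}=\sum_{k=1}^\infty c_kz^{k-1},\qquad -1<z<1,
 \label{gf}
\end{equation}
and with its coefficients,
\begin{equation}
 F_b=\sum_{k=1}^\infty\binom bk c_kp^k .
 \label{transfer}
\end{equation}
Here the integral $F_b$ converges absolutely whenever the series does. For $b<0$,
both sides are $-\infty$ otherwise.
\end{lemma}
\begin{IEEEproof}
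For $x\neq o$ we have $v\triangleq v_\theta(x)\in(0,1)$, and
\begin{align}
 \frac{v_{(1+z)\theta}(x)}{1+z}=\frac{v}{1+zv}&=\sum_{k=1}^\infty(-1)^{k-1}v^k\,z^{k-1},
 \label{geom}\\
 1-(1-pv)^b&=\sum_{k=1}^\infty(-1)^{k-1}v^k\binom bkp^k .
 \label{binom}
\end{align}
Since $v^k\le v$, we may integrate \eqref{geom} term by term, which gives \eqref{gf} with
\begin{equation}
 c_k=\lambda\int_S(-1)^{k-1}v^k\,\dd x .
 \label{ck}
\end{equation}
Integrating \eqref{binom} then gives \eqref{transfer}. Fubini's theorem applies because the
modulus of the $k$-th term integrates to $\big|\binom bkc_k\big|p^k$. For $b<0$ no term is
positive, so monotone convergence applies as well.
\end{IEEEproof}

Following \cite{meta}, let
\[ D_b(p,\delta)\triangleq\sum_{k=1}^\infty\binom bk\binom{\delta-1}{k-1}p^k . \]

\begin{theorem}[Bipolar moments]
\label{thm:bip}
Let $S=\R^2$ and $b\in\C$. If $p<1$, or if $p=1$ and $\Re b>-\delta$, then
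$D_b(p,\delta)$ converges absolutely, $M_b$ exists, and
\begin{equation}
 M_b(\theta)=\exp\big(-C\theta^\delta D_b(p,\delta)\big).
 \label{main}
\end{equation}
In the remaining case, $M_b$ does not exist.
\end{theorem}
\begin{IEEEproof}
By \eqref{scaling}, the left side of \eqref{gf} is $C\theta^\delta(1+z)^{\delta-1}$. Hence
$c_k=C\theta^\delta\binom{\delta-1}{k-1}$, and \eqref{transfer} reads $F_b=C\theta^\delta D_b(p,\delta)$.

As for the range, unless the series terminates, the ratio of consecutive terms has modulus
\[ p\,\frac{|k-b|(k-\delta)}{(k+1)k}=p\Big(1-\frac{1+\delta+\Re b}{k}+O(k^{-2})\Big). \]
By the ratio test and Gauss's test, it converges absolutely exactly in the stated range.
Outside that range, $\Re b<0$ and $F_{\Re b}=-\infty$, so $M_{\Re b}=\infty$.
\end{IEEEproof}

This is \cite[Thm.~1]{meta}, where \eqref{main} is asserted for all $b$ at which $D_b$ is defined.
The last sentence of Theorem~\ref{thm:bip} shows that this condition has to mean convergence
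of the series, so no case has been lost.

Two special orders can be expressed through $c$ directly.
\begin{corollary}[Second moment and mean local delay]
\label{cor:delay}
For any $S$,
\[ M_2=M_1^2\exp\big(p^2(c(\theta)-\theta c'(\theta))\big),\qquad
   M_{-1}=\exp\Big(\frac{p}{1-p}\,c((1-p)\theta)\Big), \]
the latter for $p<1$.
\end{corollary}
\begin{IEEEproof}
From \eqref{gf}, $c_1=c(\theta)$ and $c_2=\theta c'(\theta)-c(\theta)$, which gives $F_2=2pc_1+p^2c_2$.
Since $\binom{-1}k=(-1)^k$, the series for $F_{-1}$ is $-p$ times \eqref{gf} at $z=-p$.
\end{IEEEproof}

\subsection{Closed forms}
Writing the binomial coefficients as rising factorials shows that, term by term,
$D_b(p,\delta)=pb\,\hyp(1-b,1-\delta;2;p)$. This form can also be reached without any series,
by the integration by parts that is customary for Poisson interference (see, e.g., \cite{now}).
Nothing above depends on this second route.

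The set $\{x\colon v_\theta(x)>t\}$ is a disk of area $\pi R^2\theta^\delta t^{-\delta}(1-t)^\delta$.
In the range of Theorem~\ref{thm:bip}, the last integral below converges absolutely, so Fubini's theorem gives
\begin{equation}
 F_b=\lambda\int_{\R^2}\int_0^{v_\theta(x)}pb(1-pt)^{b-1}\dd t\,\dd x
    =\lambda\pi R^2\theta^\delta pb\int_0^1t^{-\delta}(1-t)^\delta(1-pt)^{b-1}\dd t .
 \label{euler}
\end{equation}
For $p<1$, this is Euler's integral \cite[(15.6.1)]{dlmf}, whose value is
$\Gamma(1-\delta)\Gamma(1+\delta)\,\hyp(1-b,1-\delta;2;p)$. For $p=1$, it is the beta integral
$\mathrm B(1-\delta,b+\delta)$, and we recover
\[ D_b(1,\delta)=\frac{\Gamma(b+\delta)}{\Gamma(b)\Gamma(1+\delta)},\qquad \Re b>-\delta . \]

\section{Poisson Cellular Networks}
\label{sec:cell}
\subsection{System model}
Now the base stations (BSs) form a PPP of intensity $\lambda$ on $\R^2$, and the user at $o$ is served
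by the nearest one, at distance $R$. Every other BS is active independently with probability $p$.
The variable $T\triangleq\lambda\pi R^2$ is exponential with mean $1$, and given $R$ we are in the setting
of Sec.~\ref{sec:model} with $S=\{x\colon\|x\|>R\}$ \cite{abg}.

Rescaling $x$ by $R$ shows that $F_b=TG_b$, where
\begin{equation}
 G_b\triangleq\frac1\pi\int_{\|x\|>1}\bigg[1-\Big(1-\frac{p\theta}{\theta+\|x\|^\alpha}\Big)^b\bigg]\dd x
 \label{gb}
\end{equation}
is the value of $F_b$ for $R=1$ and $\lambda=1/\pi$. The integrand is bounded and $O(\|x\|^{-\alpha})$,
so $\E(\Ps^b\mid R)=e^{-TG_b}$ for every $b\in\C$. Averaging over $T$, first for the order $\Re b$ and
then for $b$, we find that
\begin{equation}
 M_b\text{ exists if and only if }1+G_{\Re b}>0,\quad\text{and then}\quad M_b=\frac1{1+G_b}.
 \label{cell}
\end{equation}
The condition always holds for $\Re b\ge0$. It remains to identify $G_b$.

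\subsection{Moments}
\begin{theorem}[Cellular moments]
\label{thm:cell}
For $p=1$ and all $b\in\C$, $1+G_b=\hyp(b,-\delta;1-\delta;-\theta)$. Hence, whenever $M_b$ exists,
\[ M_b=\frac1{\hyp(b,-\delta;1-\delta;-\theta)} . \]
\end{theorem}
\begin{IEEEproof}
The integrand in \eqref{gb} is $1-(1+\theta\|x\|^{-\alpha})^{-b}$, and for $n\geq1$,
\[ \frac1\pi\int_{\|x\|>1}\|x\|^{-n\alpha}\dd x=\frac{\delta}{n-\delta}=-\frac{(-\delta)_n}{(1-\delta)_n}. \]
For $\theta<1$, the binomial series can be integrated term by term, and
\[ 1+G_b=\sum_{n=0}^\infty\frac{(b)_n(-\delta)_n}{(1-\delta)_n\,n!}(-\theta)^n=\hyp(b,-\delta;1-\delta;-\theta). \]
On the half-plane $\Re\theta>-1$, the integrand is analytic in $\theta$ and locally uniformly
bounded by a multiple of $\|x\|^{-\alpha}$. So both ends of this identity are analytic there, and
it extends to all $\theta>0$.
\end{IEEEproof}

\subsection{Random base station activity}
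For general $p$, Lemma~\ref{lem:mean} again supplies the coefficients. Let
\[ H_k(\theta)\triangleq\frac{\delta}{k-\delta}\,\hyp(k,k-\delta;k+1-\delta;-\theta),\qquad k\ge1 . \]

\begin{theorem}[Cellular moments with random activity]
\label{thm:cellp}
For all $p\in[0,1]$ and $b\in\C$, $G_b=-\sum_{k\ge1}\binom bk(-p\theta)^kH_k(\theta)$. Hence, whenever
$M_b$ exists,
\[ M_b=\bigg(1-\sum_{k=1}^\infty\binom bk(-p\theta)^kH_k(\theta)\bigg)^{-1}. \]
\end{theorem}
\begin{IEEEproof}
Take $R=1$ and $\lambda=1/\pi$. By Theorem~\ref{thm:cell} with $b=1$,
$c(\theta)=\hyp(1,-\delta;1-\delta;-\theta)-1$. For $\theta<1$ we have
\[ H_k(\theta)=\sum_{n=0}^\infty\frac{(k)_n}{n!}\frac{\delta}{n+k-\delta}(-\theta)^n , \]
from which $c=\theta H_1$ and $H_k'=-kH_{k+1}$. By analyticity, both identities hold for all $\theta>0$.
The left side of \eqref{gf} is therefore $\theta H_1(\theta+z\theta)$, and Taylor's formula gives
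$c_k=-(-\theta)^kH_k(\theta)$. Since $v_\theta\le\theta/(1+\theta)$ on $S$, the $c_k$ decay geometrically
by \eqref{ck}. So the series \eqref{transfer} converges absolutely and equals $G_b$.
\end{IEEEproof}

Theorems~\ref{thm:cell} and \ref{thm:cellp} are \cite[Thms.~2 and 3]{meta}, with the existence
condition \eqref{cell} made explicit. For $b=-1$ and $p=1$, it is the condition $\theta<1/\delta-1$
for a finite mean local delay found there.

\section{Conclusions}
The moment formula for Poisson bipolar networks follows from two elementary facts.
Multiplying the SIR threshold by $1+z$ replaces the outage probability $v$ caused by a single active
interferer by $(1+z)v/(1+zv)$, and the exponent of the mean success probability is proportional to
$\theta^\delta$.

The first fact depends on the Rayleigh fading only, and the geometry enters Lemma~\ref{lem:mean}
solely through the function $c$. Thus the series for the bipolar and the cellular model are
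two instances of \eqref{transfer}. More generally, for a fixed link in a Poisson field of interferers
with known $p$, the standard SIR distribution near a threshold $\theta$ determines all integer
moments, and hence the meta distribution, at $\theta$.

\appendix[The pgfl for Complex Orders]
For completeness we verify \eqref{pgfl} by the usual argument for Campbell's theorem
(cf.~\cite[Ch.~3]{kingman}).

\begin{IEEEproof}
Let $f\triangleq(1-pv_\theta)^b$ and $S_n\triangleq\{x\in S\colon\|x\|\le n\}$, and let $P_n$ be the product
\eqref{prod} restricted to $S_n$. Then $P_n\downarrow\Ps$. Moreover $\Ps>0$ almost surely, since
the factors are positive and $\sum_{x\in\Phi}v_\theta(x)$ has the finite mean $c(\theta)$.
The set $S_n$ contains a Poisson number of independent uniform points. So if $f$ is non-negative
or integrable on $S_n$,
\[ \E(P_n^b)=e^{-\lambda|S_n|}\sum_{m=0}^\infty\frac1{m!}\Big(\lambda\int_{S_n}f\,\dd x\Big)^m
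  =\exp\Big(-\lambda\int_{S_n}(1-f)\,\dd x\Big). \]

For real $b$, the function $1-f$ has constant sign. Letting $n\to\infty$ gives $M_b=e^{-F_b}\in(0,\infty]$,
by bounded convergence if $b\ge0$ and by monotone convergence if $b<0$.

For complex $b$ with $1-f$ integrable, $1-|f|$ is integrable too, so $M_{\Re b}<\infty$ by the real case.
Since $|P_n^b|\le\max\{1,\Ps^{\Re b}\}$, dominated convergence gives \eqref{pgfl}.
\end{IEEEproof}

\end{document}
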